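\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\bd}{\partial}

\begin{document}

\title{Computing a Geodesic Two-Center of Points by Scanning Four Lists}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a set $Q$ of $m$ points in a simple $n$-gon $P$, the geodesic two-center problem asks for two geodesic disks of the smallest common radius that cover $Q$. Oh, Bae and Ahn solved it in $O(m(m+n)\log^3(m+n)\log m)$ time and $O(m+n)$ space. We give a short proof of their theorem, which also lowers the running time to $O(m(m+n)\log(m+n))$. We sort $Q$ in four ways and show that, in one of the four lists, one part of an optimal bipartition is contiguous. The problem then reduces to $O(m)$ one-center computations.
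\end{abstract}

\section{Introduction}

Covering a point set by a few small balls is a basic task in facility location and in clustering. In the \emph{$k$-center problem}, we are given a set $Q$ of $m$ points in a metric space, and we look for $k$ centers such that the largest distance from a point of $Q$ to its nearest center is as small as possible. In the Euclidean plane, one center can be found in $O(m)$ time~\cite{Megiddo}. For two centers, Sharir~\cite{Sharir} gave the first near-linear algorithm. After several improvements, including those of Eppstein~\cite{Eppstein} and Chan~\cite{Chan}, the optimal bound $O(m\log m)$ was reached by Cho, Oh, Wang and Xue~\cite{COWX}.

In the \emph{geodesic} variant, the points and the centers lie in a simple $n$-gon $P$, and distances are lengths of shortest paths in $P$. The case $k=1$ has long been solvable in $O((m+n)\log(m+n))$ time~\cite{AFW,PSR,Toussaint}. For $k=2$, Oh, De~Carufel and Ahn~\cite{ODA} showed how to cover the whole polygon optimally in $O(n^2\log^2 n)$ time. Oh, Bae and Ahn~\cite{OBA} solved the problem for a point set $Q$ in $O(m(m+n)\log^3(m+n)\log m)$ time and $O(m+n)$ space. Theirs is the only proof of this result that we know. It selects $O(m)$ ways to split the boundary of the geodesic convex hull of $Q$. For each of them, it tests a radius by sweeping along two intersections of geodesic disks with the help of geodesic Voronoi diagrams, and it optimizes the radius by parametric search.

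In this paper, we prove their theorem without any of these steps. Our algorithm sorts $Q$ in four ways and scans each list once with two pointers. Its only geometric subroutines compute shortest paths and one-centers. It is deterministic and runs in $O(m(m+n)\log(m+n))$ time and $O(m+n)$ space.

The main ideas have Euclidean predecessors. When a point common to both optimal disks is known, it is standard to sort $Q$ around that point and search a monotone matrix~\cite{Sharir,Eppstein,Chan}; a related split at a hull vertex appears in~\cite{OBA}. The work closest to ours is that of Cho et al.~\cite{COWX}. As common points they try the midpoint of a farthest pair and the points of a grid. For the remaining case they use the \emph{$r$-coverage} of a set, the union of all disks of radius $r$ that contain it. The alternative between midpoint and coverage is theirs, and our Lemma~\ref{lem:far} is a geodesic counterpart of it, including the use of antipodal points. Their algorithm also needs a fixed set of directions and parametric search, and neither a grid nor directions carry over to a polygon. We replace the grid by the one-center of $Q$ and the directions by the distances from the two ends of a farthest pair. We avoid parametric search by choosing the set whose coverage is taken independently of the radius. None of our proofs relies on a result of~\cite{OBA} or~\cite{COWX}.

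\section{Preliminaries}

We regard $P$ as a closed region with boundary $\bd P$. For $x,y\in P$, we write $\pi(x,y)$ for the shortest path from $x$ to $y$ in $P$ and $d(x,y)$ for its length. The \emph{geodesic disk} $D_\rho(c)$ is the set $\{x\in P: d(c,x)\le\rho\}$. We abbreviate $X\cup\{x\}$ to $X+x$.

The \emph{radius} $\rad(X)$ of a finite set $X\subset P$ is the smallest radius of a geodesic disk containing $X$, and the center of that disk is the \emph{one-center} of $X$. The empty set has radius $0$ and an arbitrary center. Throughout the paper,
\[
 r=\min_{X\subseteq Q}\max\{\rad(X),\rad(Q\setminus X)\}
\]
is the radius of an optimal two-center. A set $X$ attaining the minimum is an \emph{optimal cluster}. It suffices to find one, since the one-centers of $X$ and $Q\setminus X$ then form an optimal two-center. The case $m\le2$ is trivial, so we assume $m\ge3$, which gives $r>0$.

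A triangulation builds $P$ by gluing one triangle at a time along a segment, so $(P,d)$ is a CAT(0) space~\cite[Theorem~II.11.1]{BH}. We use the following textbook properties of such spaces~\cite[Chapter~II.1]{BH}. Shortest paths are unique, and a locally shortest path is shortest. For $x,y\ne c$, let $\angle xcy$ be the angle between the first edges of $\pi(c,x)$ and $\pi(c,y)$, measured inside $P$ and capped at $\pi$. Then
\begin{equation}\label{eq:cos}
 d(x,y)^2\ \ge\ d(c,x)^2+d(c,y)^2-2\,d(c,x)\,d(c,y)\cos\angle xcy .
\end{equation}
If $o$ is the midpoint of $\pi(x,y)$, then every $c\in P$ satisfies
\begin{equation}\label{eq:mid}
 4\,d(c,o)^2+d(x,y)^2\ \le\ 2\,d(c,x)^2+2\,d(c,y)^2 .
\end{equation}
By~\eqref{eq:mid}, the one-center of a nonempty set is unique, and a geodesic disk is \emph{convex}: it contains the shortest path between any two of its points.

We work in the usual real-RAM model and use two classical algorithms, both of which are also used in~\cite{OBA}. The second computes the geodesic convex hull of $X$~\cite{Toussaint} and then the center of the hull~\cite{PSR}, which is the one-center of $X$~\cite{AFW}.

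\begin{lemma}[\cite{GH} for (i); \cite{AFW,PSR,Toussaint} for (ii)]\label{lem:tools}
\leavevmode
\begin{enumerate}[(i)]
\item From a triangulation of $P$, one can build in $O(n)$ time and space a structure that returns $d(x,y)$ in $O(\log n)$ time and $\pi(x,y)$ in $O(n)$ time for any $x,y\in P$.
\item The radius and the one-center of any $X\subseteq Q$ can be found in $O((m+n)\log(m+n))$ time and $O(m+n)$ space.
\end{enumerate}
\end{lemma}

Our arguments need no general position assumption. Whenever we sort, ties are broken arbitrarily.

\section{Bipartition by Four Lists}

A \emph{list} is a linear ordering of $Q$, and a \emph{block} of a list is a possibly empty set of consecutive points. A list is \emph{good} if one of its blocks is an optimal cluster. In this section, we define four lists without reference to $r$ and show that one of them is good.

Let $z$ be the one-center of $Q$. Let $a,b\in Q$ be a farthest pair, let $\Delta=d(a,b)$, and let $o$ be the midpoint of $\pi(a,b)$. If two optimal disks can be chosen so that both contain $z$, or both contain $o$, then sorting around that point gives a good list. Otherwise, we will see that the points in one of the disks can be recognized individually.

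\subsection{Pushing a Disk toward a Point}

Let $X\subseteq Q$, let $\rho>0$ with $\rad(X)\le\rho$, and let $g\in P$. A disk $D_\rho(c)\supseteq X$ is \emph{pushed toward $g$} if it minimizes $d(c,g)$ among the disks of radius $\rho$ that contain $X$. Such a disk exists by compactness. In the plane, it is a familiar fact that a pushed disk is held back by at most two points~\cite{Sharir,COWX}. The next lemma obtains the same picture in $P$ by straightening all shortest paths that start at $c$.

\begin{lemma}\label{lem:push}
Let $D_\rho(c)\supseteq X$ be pushed toward $g$, and suppose that $c\ne g$. Then there are a map $x\mapsto\hat x$ from $P$ to $\mathbb{R}^2$ and points $u,v\in X$, possibly equal, such that
\begin{enumerate}[(i)]
\item $|\hat x|=d(c,x)$ and $|\hat x-\hat y|\le d(x,y)$ for all $x,y\in P$;
\item $|\hat u|=|\hat v|=\rho$, and $\hat g,\hat u,\hat v$ have polar angles $0,\alpha,-\beta$ with $\alpha,\beta\in[0,\pi]$ and $\alpha+\beta\ge\pi$;
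\item $\max\{d(u,g),d(v,g)\}^2\ge\rho^2+d(c,g)^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $x\ne c$, let $\phi(x)$ be the signed angle from the first edge of $\pi(c,g)$ to the first edge of $\pi(c,x)$. If $c$ is interior to $P$, we take it in $(-\pi,\pi]$. If $c\in\bd P$, we measure it through the inside of $P$, and then replace values above $\pi$ by $\pi$ and values below $-\pi$ by $-\pi$. Let $\hat x$ have polar coordinates $(d(c,x),\phi(x))$, and let $\hat c$ be the origin. The angle between the vectors $\hat x$ and $\hat y$ is at most $\angle xcy$, so (i) follows from~\eqref{eq:cos}.

Let $T=\{x\in X: d(c,x)=\rho\}$, and let $\alpha$ and $-\beta$ be the largest and the smallest values of $\phi$ on $T+g$. Since $\phi(g)=0$, we have $\alpha,\beta\in[0,\pi]$. Suppose that $\alpha+\beta<\pi$. Then the paths from $c$ to the points of $T+g$ start in a small convex sector of angle $\alpha+\beta$ contained in $P$, and each makes an acute angle with the ray that bisects this sector. Moving $c$ slightly along this ray brings it closer to every point of $T+g$ and keeps $X\setminus T$ in the disk. This contradicts the choice of $c$, so $\alpha+\beta\ge\pi$.

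If $\alpha,\beta>0$, the values $\alpha$ and $-\beta$ are attained by points $u,v\in T$. Otherwise, some $u\in T$ has $\phi(u)=\pm\pi$, and we take $v=u$ and reset $\alpha=\beta=\pi$. This proves (ii). Finally, (iii) follows from (i) and (ii), because $\max\{\alpha,\beta\}\ge\pi/2$.
\end{proof}

\subsection{Two Disks with a Common Point}

Fix $p\in P$. For each $q\in Q$, we choose a point $e(q)\in\bd P$ with $q\in\pi(p,e(q))$ as follows. If $q=p$, any boundary point will do, and if $q\in\bd P$, we take $e(q)=q$. Otherwise, we extend the last edge of $\pi(p,q)$ until it first meets $\bd P$; the extended path is locally shortest, hence shortest. The \emph{radial list} $L_p$ is $Q$ sorted by the clockwise position of $e(q)$ along $\bd P$, starting from a fixed vertex.

\begin{lemma}\label{lem:radial}
If $Q=X\cup Y$ with $\rad(X+p)\le r$ and $\rad(Y+p)\le r$, then $L_p$ is good.
\end{lemma}
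\begin{proof}
Take disks $D_1=D_r(c_1)\supseteq X+p$ and $D_2=D_r(c_2)\supseteq Y+p$. Color the points of $Q\setminus D_2$ red and the points of $Q\setminus D_1$ blue. For a red point $q$ and a blue point $q'$, we claim that the curves
\[
 \pi(c_1,q)\cup\pi(q,e(q))\qquad\text{and}\qquad\pi(c_2,q')\cup\pi(q',e(q'))
\]
are disjoint.
\begin{itemize}
\item The convex set $D_2$ contains $p$ but not $q$, so $\pi(q,e(q))$ avoids $D_2$. In particular, it avoids $\pi(c_2,q')$. Likewise, $\pi(q',e(q'))$ avoids $D_1$ and hence $\pi(c_1,q)$.
\item If $\pi(q,e(q))$ and $\pi(q',e(q'))$ shared a point $x$, then both $q$ and $q'$ would lie on $\pi(p,x)$, say with $q$ first. Then $\pi(q,e(q))$ would contain $q'\in D_2$, which we have just excluded.
\item If $\pi(c_1,q)$ and $\pi(c_2,q')$ shared a point, then exchanging their tails at that point would give $2r<d(c_1,q')+d(c_2,q)\le d(c_1,q)+d(c_2,q')\le2r$.
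\end{itemize}
Thus the curves of the red points and the curves of the blue points form two disjoint path-connected subsets of $P$. By the Jordan curve theorem, two such sets cannot alternate at four points of $\bd P$. So $L_p$ has no subsequence of four points with alternating colors.

Ignoring the uncolored points, $L_p$ therefore consists of at most three runs of equal color, and one color, say red, has at most one run. The smallest block containing all red points has no blue point, so it lies in $D_1$. Its complement has no red point, so it lies in $D_2$.
\end{proof}

When the diameter of $Q$ is small, the one-center $z$ can serve as the common point.

\begin{lemma}\label{lem:near}
If $\Delta\le2r$, then $L_z$ is good.
\end{lemma}
\begin{proof}
Let $R=\rad(Q)$, and take $q\in Q$ with $d(z,q)=R$. Since $D_R(z)$ is the only disk of radius $R$ containing $Q$, it is pushed toward $q$. Lemma~\ref{lem:push}(iii) gives $\Delta^2\ge2R^2$, a known form of Jung's inequality~\cite{LS}. Hence $R^2\le2r^2$.

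Now let $X$ be an optimal cluster, and let $D_r(c)\supseteq X$ be pushed toward $z$. Either $c=z$, or Lemma~\ref{lem:push}(iii) gives $r^2+d(c,z)^2\le R^2\le2r^2$. In both cases $z\in D_r(c)$, so $\rad(X+z)\le r$. The same holds for $Q\setminus X$, and Lemma~\ref{lem:radial} applies.
\end{proof}

\subsection{A Disk That Cannot Reach the Midpoint}

Let $F=\{q\in Q: d(q,b)>2r\}$. No disk of radius $r$ contains both $b$ and a point of $F$. So $F$ is a subset of every optimal cluster that avoids $b$, and in particular $\rad(F)\le r$. The following lemma is the heart of the proof. It says that if such a cluster contains $a$ and cannot be extended by $o$, then a single disk contains all points that can be added to $F$ individually.

\begin{lemma}\label{lem:far}
Let $X$ be an optimal cluster with $a\in X$, $b\notin X$ and $\rad(X+o)>r$. Let $D_r(c)\supseteq X$ be pushed toward $b$. Then $D_r(c)$ contains every $q\in Q$ with $\rad(F+q)\le r$.
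\end{lemma}
\begin{proof}
Since $d(c,a)\le r<d(c,o)$, inequality~\eqref{eq:mid} gives
\begin{equation}\label{eq:far}
 4r^2+\Delta^2<2r^2+2\,d(c,b)^2 .
\end{equation}
Thus $c\ne b$, and we apply Lemma~\ref{lem:push} with $\rho=r$ and $g=b$. In the plane, let $C$ be the circle of radius $r$ about the origin, and let $E$ be the closed disk of radius $2r$ about $\hat b$.

We first show that $u,v\in F$. We have $|\hat u-\hat b|\le d(u,b)\le\Delta$, so the parallelogram law and~\eqref{eq:far} give
\[
 |\hat u+\hat b|^2=2r^2+2\,d(c,b)^2-|\hat u-\hat b|^2>4r^2 .
\]
Hence the antipode $-\hat u$ lies outside $E$, and for the same reason so does $-\hat v$. The distance from $\hat b$ to the point of $C$ with polar angle $\theta\in[-\pi,\pi]$ increases with $|\theta|$. Therefore every point of $C\cap E$ satisfies
\[
 |\theta|<\theta_0,\qquad\text{where }\theta_0=\min\{\pi-\alpha,\pi-\beta\}\ge0 .
\]
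Since $\alpha+\beta\ge\pi$, we have $\theta_0\le\min\{\alpha,\beta\}$, and so $\hat u,\hat v\notin E$. By Lemma~\ref{lem:push}(i), this implies $u,v\in F$.

Now suppose, for a contradiction, that $F+q\subseteq D_r(w)$ for some $q\in Q\setminus D_r(c)$ and $w\in P$. Then $w\ne c$, so $\hat w\ne0$. Let $H$ be the open half-plane $\{x\in\mathbb{R}^2:\langle x,\hat w\rangle>0\}$. Expanding $|x-t\hat w|^2$ shows that
\begin{equation}\label{eq:half}
 \text{if $x\in C$ and $|x-t\hat w|\le r$ for some $t>0$, then $x\in H$.}
\end{equation}
As $u,v\in F\subseteq D_r(w)$, we get $\hat u,\hat v\in H$ by taking $t=1$. For $|\theta|\le\theta_0$, the directions $-\beta\le\theta\le\alpha$ leave the gaps $\theta+\beta$, $\alpha-\theta$ and $2\pi-\alpha-\beta$, none of which exceeds $\pi$. Three directions in $H$ always leave a gap greater than $\pi$, so $H$ contains no point whose polar angle satisfies $|\theta|\le\theta_0$. Consequently,
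\[
 \hat b\notin H\qquad\text{and}\qquad C\cap E\cap H=\emptyset .
\]

We finish by finding a point of $C\cap E\cap H$. Both $q$ and $b$ belong to $Q\setminus X$, so $d(q,b)\le2r$ and $\hat q\in E$. From $\hat b\notin H$ we obtain
\[
 |\hat b|<|\hat b-\hat w|\le d(b,q)+d(q,w)\le3r .
\]
So the point $y=\hat b/3$ lies in $E$, and $|y|<r<|\hat q|$. The segment from $y$ to $\hat q$ thus contains a point $x=(1-t)y+t\hat q$ of $C\cap E$ with $0<t<1$. Since
\[
 |x-t\hat w|\le(1-t)|y|+t\,|\hat q-\hat w|\le r,
\]
we have $x\in H$ by~\eqref{eq:half}, a contradiction.
\end{proof}

The set $F$ depends on the unknown radius $r$, so we replace it by a set that does not. Let $p_1,\ldots,p_m$ be the points of $Q$ in order of nonincreasing distance from $b$. Let $k$ be the largest index with
\begin{equation}\label{eq:core}
 2\rad(\{p_1,\ldots,p_k\})\le d(p_k,b);
\end{equation}
it exists because the index $1$ qualifies. Put $A=\{p_1,\ldots,p_k\}$. The \emph{coverage list} $K_b$ consists of the points $q\in Q$ in order of nondecreasing $\rad(A+q)$. The list $K_a$ is defined in the same way, with $a$ in place of $b$.

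\begin{lemma}\label{lem:coverage}
If some optimal cluster $X$ satisfies $a\in X$, $b\notin X$ and $\rad(X+o)>r$, then $K_b$ is good.
\end{lemma}
\begin{proof}
We first check that $F\subseteq A$ and $\rad(A)\le r$. The set $F$ is a prefix $\{p_1,\ldots,p_f\}$. If $f\ge1$, the index $f$ satisfies~\eqref{eq:core}, because $2\rad(F)\le2r<d(p_f,b)$. Hence $k\ge f$. If $k=f$, then $A=F$, and if $k>f$, then $2\rad(A)\le d(p_k,b)\le2r$.

Let $D_r(c)$ be the disk of Lemma~\ref{lem:far}, and let $Z=\{q\in Q:\rad(A+q)\le r\}$. This is a prefix of $K_b$ that contains $A$. Since $F\subseteq A$, Lemma~\ref{lem:far} gives $Z\subseteq D_r(c)$, so $\rad(Z)\le r$. The disk $D_r(c)$ now contains both $A$ and $X$, which shows that $X\subseteq Z$. Therefore $\rad(Q\setminus Z)\le\rad(Q\setminus X)\le r$.
\end{proof}

\begin{theorem}\label{thm:lists}
At least one of the lists $L_z$, $L_o$, $K_a$ and $K_b$ is good.
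\end{theorem}
\begin{proof}
If $\Delta\le2r$, then $L_z$ is good by Lemma~\ref{lem:near}. Otherwise, an optimal bipartition separates $a$ from $b$, say with $a\in X$ and $b\in Y=Q\setminus X$. If $\rad(X+o)>r$, then $K_b$ is good by Lemma~\ref{lem:coverage}. If $\rad(Y+o)>r$, then $K_a$ is good by symmetry. In the remaining case, $L_o$ is good by Lemma~\ref{lem:radial}.
\end{proof}

\section{Optimization Algorithm for a List}

In this section, we search the blocks of a list $q_1,\ldots,q_m$ by the usual staircase walk through a monotone matrix. For $0\le i\le j\le m$, let $B_{i,j}=\{q_{i+1},\ldots,q_j\}$. The \emph{scan} starts with $i=j=0$ and repeats the following step while $j\le m$.
\begin{quote}
Visit $B_{i,j}$ and compute $\rad(B_{i,j})$ and $\rad(Q\setminus B_{i,j})$. If $\rad(B_{i,j})\le\rad(Q\setminus B_{i,j})$, increase $j$ by one. Otherwise, increase $i$ by one.
\end{quote}
An empty block makes $j$ increase, so $i\le j$ holds throughout. Hence the scan visits at most $2m+1$ blocks.

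\begin{lemma}\label{lem:scan}
The scan of a good list visits an optimal cluster.
\end{lemma}
\begin{proof}
Let $B^*=B_{i^*,j^*}$ be an optimal cluster. Consider the last step that begins with $i\le i^*$ and $j\le j^*$, and let $B=B_{i,j}$ be the block it visits. If this step increases $i$, then $i=i^*$ and $B\subseteq B^*$, so
\[
 \rad(Q\setminus B)<\rad(B)\le\rad(B^*)\le r .
\]
If it increases $j$, then $j=j^*$ and $B\supseteq B^*$, so
\[
 \rad(B)\le\rad(Q\setminus B)\le\rad(Q\setminus B^*)\le r .
\]
In both cases, $B$ is an optimal cluster.
\end{proof}

\section{Computing an Optimal Two-Center from the Four Lists}

The complete algorithm builds $L_z$, $L_o$, $K_a$ and $K_b$ and scans each of them. Among the visited blocks, it keeps a block $B$ that minimizes $\max\{\rad(B),\rad(Q\setminus B)\}$, and it returns the one-centers of $B$ and $Q\setminus B$.

\begin{theorem}\label{thm:main}
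Given a simple $n$-gon $P$ and a set $Q$ of $m$ points in $P$, the algorithm finds an optimal geodesic two-center of $Q$ deterministically in $O(m(m+n)\log(m+n))$ time and $O(m+n)$ space.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:lists} and Lemma~\ref{lem:scan}, one of the scans visits an optimal cluster, so the output is optimal.

We triangulate $P$ and build the structure of Lemma~\ref{lem:tools}(i) in $O(n\log n)$ time. Trying all pairs gives $a$ and $b$ in $O(m^2\log n)$ time, and walking along $\pi(a,b)$ gives $o$ in $O(n)$ time. The point $z$ takes a single one-center computation.

For a radial list $L_p$, we find each $e(q)$ in $O(n)$ time by computing $\pi(p,q)$ and testing the extension of its last edge against all edges of $P$. Building the list thus takes $O(mn+m\log m)$ time. A coverage list takes $m$ distance queries, two sorts and $2m$ one-center computations, namely $m$ to find $A$ and $m$ to evaluate $\rad(A+q)$. Each scan takes at most $4m+2$ one-center computations.

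In total, there are $O(m)$ one-center computations, all on subsets of $Q$. By Lemma~\ref{lem:tools}(ii), they take $O(m(m+n)\log(m+n))$ time, which also bounds the other steps. They reuse the same working space. Beyond that, we store only the shortest-path structure, a constant number of lists with their keys, and the best block so far. The space is therefore $O(m+n)$.
\end{proof}

\paragraph{Remark.}
A faster one-center algorithm gives a faster two-center algorithm. Brewer and Wang~\cite[Theorem~6]{BW} compute the one-center of any $m$ points in $O(m\log m+m\log^2n)$ time after $O(n)$-time preprocessing of $P$. After such preprocessing, each distance and each point $e(q)$ can also be found in $O(\log n)$ time; see~\cite[Section~2]{BW}. With these subroutines, our algorithm takes $O(n+m^2\log m+m^2\log^2n)$ time.

\end{document}
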